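\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\E}{\hat{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Weighted oscillatory integrals]
{Newton polyhedra and weighted oscillatory integrals via dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamimoto and Nose described the leading term of a weighted oscillatory
integral with smooth nondegenerate phase through the Newton polyhedra of the
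phase and the weight. Their proof uses a toric resolution of singularities and
the poles of local zeta functions. We give a short, self-contained proof by
integration by parts, one linear change of logarithmic coordinates and dominated
convergence. The same computation gives the decay estimate and the leading
coefficient, which is a sum over the principal faces. The terms of this sum can
cancel, and examples show that the original criterion for optimality of the
estimate is false as stated. We prove it with its hypotheses imposed on all
principal faces having the same unbounded directions as a given one.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Our subject is the behavior, as $t\to+\infty$, of
\begin{equation}\label{eq:I}
I(t;\varphi)=\int_{\R^n}e^{itf(x)}g(x)\varphi(x)\,dx .
\end{equation}
The three functions are real and smooth on an open set $U\ni 0$, and we always
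assume the following.
\begin{itemize}
\item The {\it phase} $f$ is not flat at $0$, and $f(0)=0$, $\nabla f(0)=0$.
\item The {\it weight} $g$ is not flat at $0$.
\item The function $\varphi$ has compact support in $U$.
\end{itemize}
For the phases considered here, and for $\varphi$ of small support, there is an
expansion
\begin{equation}\label{eq:exp}
I(t;\varphi)\sim\sum_{\alpha}\sum_{k=1}^n
C_{\alpha k}(\varphi)\,t^{\alpha}(\log t)^{k-1},
\end{equation}
whose exponents lie in a decreasing arithmetic progression of negative
rationals independent of $\varphi$.

\begin{definition}
Consider the pairs $(\alpha,k)$ such that $C_{\alpha k}(\varphi)\ne0$ for
functions $\varphi$ supported arbitrarily near $0$. The lexicographically
largest one is written $(\beta(f,g),\eta(f,g))$. Its entries are the
{\it oscillation index} and its {\it multiplicity}.
\end{definition}

For $g\equiv1$ and a nondegenerate analytic phase, Varchenko \cite{var} related
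these numbers to the Newton polyhedron of $f$. Kamimoto and Nose \cite{kn},
continuing \cite{ckn} and \cite{kntoric}, treated phases and weights in a class
$\E(U)$ of smooth functions. Their main result has two parts. The first is the
estimate
\[
I(t;\varphi)=O\big(t^{-1/d}(\log t)^{m-1}\big),
\]
where $d$ and $m$ are the Newton distance and multiplicity of $(f,g)$. The second
is a criterion for $(\beta,\eta)=(-1/d,m)$. The proof constructs a toric variety
adapted to both functions, continues local zeta functions meromorphically,
analyzes their poles, and returns to \eqref{eq:I} by Mellin inversion.
The closest elementary work is that of Gilula \cite{gil}, who obtained upper
bounds and expansions by dyadic decomposition. His theorems do not address the
nonvanishing of the leading term.

Here we derive both parts from one computation. Taylor's formula reduces the
problem to a monomial weight on one orthant. Such a weight selects a face $\tau$
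of the Newton polyhedron of $f$, and we substitute
\[
x_j=t^{-a_j}e^{-y_j},\qquad
\ip{a}{\cdot}=1\text{ on }\tau,\quad y\in\operatorname{span}\tau .
\]
The monomial produces the power of $t$, and the Jacobian produces the power of
$\log t$. After integration by parts, what remains has an integrable majorant
independent of $t$. This proves the estimate. Inserting a damping factor and
using dominated convergence gives the leading coefficient, in a form whose
nonvanishing can be read from the argument of its integrand. The proof needs no
resolution of singularities, zeta function, partition of unity or dyadic
summation. Apart from calculus, it uses only basic facts on convex polyhedra
\cite{zie}.

The second part, \cite[Theorem~4.4]{kn}, cannot be proved literally, because it
is false when there are several principal faces. Theorem~\ref{thm:sharp} is a
corrected statement. It agrees with the original whenever no other principal
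face has the same unbounded directions as the chosen one.
Theorem~\ref{thm:coef} gives a necessary and sufficient condition in all cases.

Section~\ref{sec:newton} fixes the terminology, Section~\ref{sec:earlier}
reviews earlier results and the ideas we borrow, and Section~\ref{sec:main}
states the theorems. They are proved in
Sections~\ref{sec:parts}--\ref{sec:proofs}. The counterexamples are in
Section~\ref{sec:ex}. Statement numbers in \cite{kn} refer to its arXiv version.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item $\Z_+,\Q_+,\R_+$ consist of nonnegative numbers, $\1=(1,\dots,1)$, and
$e_j$ is the $j$-th unit vector.
\item $s^ax=(s^{a_1}x_1,\dots,s^{a_n}x_n)$. The expressions $e^{-y}$, $\log x$
and products of vectors are taken componentwise.
\item $D_j=x_j\,\partial/\partial x_j$, $D=(D_1,\dots,D_n)$ and
$dx/x=dx/(x_1\cdots x_n)$. In the coordinates $\log x$ these are the usual
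derivatives and Lebesgue measure.
\item Affine subspaces carry Euclidean measure, and a single point has
measure~$1$. The relative interior is denoted by ${\rm ri}$.
\item $c$ and $C$ are positive constants which may change from line to line.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Newton polyhedra and the class $\E(U)$}\label{sec:newton}

\subsection{Newton polyhedra and dual faces}

For a smooth function $h$, the {\it Newton polyhedron} $\Gamma_+(h)$ is the
convex hull of the orthants $\alpha+\R_+^n$ with $\partial^\alpha h(0)\neq0$.
If it meets every coordinate axis, $h$ is {\it convenient}.

Put $P=\Gamma_+(f)$. For a nonempty face $\tau$ of $P$, let
\[
J(\tau)=\{j:\tau+e_j\subset\tau\}
\]
be its set of unbounded directions. Let $T_\tau$ be the projection of $\R^n$
which replaces $x_j$ by $0$ for $j\notin J(\tau)$. If $\tau$ is the set where
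$\ip{a}{\cdot}$ is minimal on $P$, then $a\in\R_+^n$, and $a_j=0$ exactly for
$j\in J(\tau)$. Hence $s^ax\to T_\tau x$ as $s\to+0$.

Since $0\notin P$, the polyhedron $P$ is cut out of $\R^n_+$ by inequalities
$\ip{a}{\alpha}\ge1$, with $a$ in a finite set $\mathcal A\subset\Q_+^n$. Let
\[
P^*=\{a\in\R_+^n:\ip{a}{\alpha}\ge1\text{ for all }\alpha\in P\}.
\]
For $w\in\R_{>0}^n$, the ray through $w$ enters $P$ at $w/\lambda(w)$, where
\begin{equation}\label{eq:lambda}
\lambda(w)=\min_{a\in\mathcal A}\ip{a}{w}=\min_{a\in P^*}\ip{a}{w}.
\end{equation}
Let $\tau=\tau(w)$ be the face with $w/\lambda(w)\in{\rm ri}\,\tau$, and let
$m(w)=n-\dim\tau$. We attach to $\tau$ the sets
\begin{gather*}
V_\tau=\operatorname{span}\tau,\qquad
W_\tau=\operatorname{span}(\tau-\tau),\\
A_\tau=\{a\in\R^n:\ip{a}{\cdot}=1\text{ on }\tau\},\qquad
\tau^*=A_\tau\cap P^*.
\end{gather*}
The {\it dual face} $\tau^*$ is the set of minimizers in $P^*$ in
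\eqref{eq:lambda}. It is the section of the normal cone of $\tau$ by the
hyperplane $\ip{a}{w}=\lambda(w)$. Thus it is a polytope of dimension $m(w)-1$,
and
\[
\tau=\{\alpha\in P:\ip{a}{\alpha}=1\}\qquad\text{for }a\in{\rm ri}\,\tau^* .
\]
The space $A_\tau$ is a translate of $V_\tau^\perp$ and also has dimension
$m(w)-1$. It meets $V_\tau$ in one point $a_\tau$, and
$V_\tau=W_\tau\oplus\R a_\tau$ is an orthogonal sum. Note that $e_j\in W_\tau$
for $j\in J(\tau)$.

\subsection{Newton distance and multiplicity}

In this notation the definitions of \cite[Section~2.3]{kn} read as follows.

\begin{definition}
The {\it Newton distance} $d(f,g)$ is the least $d>0$ with
$d\cdot(\Gamma_+(g)+\1)\subset P$. Equivalently,
\[
\lambda_*:=1/d(f,g)=\min\{\lambda(p+\1):p\in\Gamma_+(g)\}.
\]
The {\it Newton multiplicity} $m_*=m(f,g)$ is the largest value of $m(p+\1)$
among the minimizers $p$. The faces $\tau(p+\1)$ given by minimizers with
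$m(p+\1)=m_*$ are the {\it principal faces} of $P$. The principal face of
$\Gamma_+(g)$ {\it associated} to such a face $\tau$ is
\[
\gamma(\tau)=\{p\in\Gamma_+(g):(p+\1)/\lambda_*\in\tau\}.
\]
\end{definition}

For $a\in{\rm ri}\,\tau^*$ we have $\ip{a}{p+\1}\ge\lambda_*$ on $\Gamma_+(g)$,
with equality exactly on $\gamma(\tau)$. The maximality of $m_*$ gives
$\tau(p+\1)=\tau$ for every $p\in\gamma(\tau)$.

\subsection{The $\gamma$-part and the class $\E(U)$}

A pair $(a,l)\in\Z_+^n\times\Z_+$ {\it defines} the face $\gamma$ of
$\Gamma_+(h)$ if $\ip{a}{\cdot}\geq l$ on $\Gamma_+(h)$, with equality exactly
on $\gamma$. A nonflat smooth function $h$ belongs to $\E(U)$ if, for every
nonempty face $\gamma$ and all $x$ near $0$, the limit
\[
h_\gamma(x)=\lim_{s\to+0}s^{-l}h(s^ax)
\]
exists for every defining pair. This limit is the {\it $\gamma$-part} of $h$.
The phase is {\it nondegenerate} if $\nabla f_\sigma\neq0$ on
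$(\R\setminus\{0\})^n$ for every compact face $\sigma$ of $P$.

Functions in $\E(U)$ are generated by monomials from their Newton polyhedra
\cite{kntoric}. We include a proof of the form that we need.

\begin{lemma}\label{lem:taylor}
Let $h$ be smooth and $N\in\N$. On a small cube centered at $0$,
\[
h(x)=\sum_{p\in\{0,\dots,N\}^n}x^ph_p(x)
\]
with smooth $h_p$, and $h_p$ is the constant $\partial^ph(0)/p!$ if all $p_j<N$.
If $h\in\E(U)$ and $N$ is large, then $h_p\equiv0$ for $p\notin\Gamma_+(h)$.
\end{lemma}

\begin{proof}
Taylor's formula in $x_j$ reads $h=\sum_{k=0}^Nx_j^kR_{j,k}h$. Here
$R_{j,k}h=\partial_j^kh|_{x_j=0}/k!$ for $k<N$, and $R_{j,N}h$ is given by the
integral remainder. Operators with different $j$ commute. Put
$h_p=R_{1,p_1}\cdots R_{n,p_n}h$.

Let $h\in\E(U)$. Choose a defining pair $(a,l)$ for each facet of $\Gamma_+(h)$,
and let $N$ exceed all these $l$. If $p\notin\Gamma_+(h)$, then $k:=\ip{a}{p}<l$
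for one of the pairs. Let $H=\{j:a_j>0\}$, so that $p_j<N$ for $j\in H$. Since
$h(s^ax)=O(s^l)$, its Taylor coefficient of $s^k$ vanishes:
\[
\sum_{\alpha\in\Z_+^H,\ \ip{a}{\alpha}=k}
x^\alpha\Big(\prod_{j\in H}R_{j,\alpha_j}\Big)h=0 .
\]
This is a polynomial in $(x_j)_{j\in H}$ whose coefficients depend only on the
other variables. Hence $(\prod_{j\in H}R_{j,p_j})h=0$, and so $h_p=0$.
\end{proof}

When $f\in\E(U)$, we fix such a decomposition near the closure of a cube
$Q=(-r,r)^n\subset U$ with $r<1$, and write
\begin{equation}\label{eq:f}
f(x)=\sum_{v\in S}x^vf_v(x),\qquad F(x)=\sum_{v\in S}|x^v|,
\end{equation}
where $S\subset P\cap\Z^n$ is finite. Put $Q_+=(0,r)^n$. Since
$P=\operatorname{conv}S+\R_+^n$,
\begin{equation}\label{eq:mono}
x^\alpha\le F(x)\qquad(\alpha\in P,\ x\in Q_+).
\end{equation}
Taking limits term by term gives the first of the formulas
\begin{equation}\label{eq:ftau}
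f_\tau(z)=\sum_{v\in S\cap\tau}z^vf_v(T_\tau z),\qquad
F_\tau(z):=\sum_{v\in S\cap\tau}|z^v| .
\end{equation}
We use them for all $z$ with $T_\tau z\in Q$. For such $z$, for $\tau=\tau(w)$
and for $a\in{\rm ri}\,\tau^*$, the same computation gives
\begin{equation}\label{eq:lim}
t\,(D^kf)(t^{-a}z)\to D^kf_\tau(z),\qquad tF(t^{-a}z)\to F_\tau(z)
\end{equation}
as $t\to\infty$, for every $k\in\Z_+^n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Earlier studies}\label{sec:earlier}

\subsection{Results obtained by resolution of singularities}

The hypotheses of Kamimoto and Nose are the following.
\begin{enumerate}
\item[(i)] $f\in\E(U)$, and $f$ is nondegenerate.
\item[(ii)] $g\in\E(U)$, or $f$ is convenient.
\end{enumerate}
Under (i) and (ii), \cite[Theorem~4.1]{kn} is the estimate \eqref{eq:upper}
below. Theorem~4.4 of \cite{kn} asserts that $(\beta,\eta)=(-\lambda_*,m_*)$ if,
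in addition, {\it one} principal face $\tau$ has two properties:
\begin{enumerate}
\item[(iii)] $g_{\gamma(\tau)}\ge0$ on $U$, or $g_{\gamma(\tau)}\le0$ on $U$.
\item[(iv)] Either (a) $d(f,g)>1$; or (b) $f$ does not change sign on $U$; or
(c) $\lambda_*$ is not an odd integer and $f_\tau$ has no zero in
$U\cap(\R\setminus\{0\})^n$.
\end{enumerate}
The case $g\equiv1$ is in \cite{var}, \cite{agv} for analytic $f$, and in
\cite{kntoric} for $f\in\E(U)$. In the earlier weighted result \cite{ckn} for
convenient analytic phases, the sign condition concerns all principal faces.
For $g\equiv1$, Denef, Nicaise and Sargos \cite{dns} wrote the leading
coefficient as the volume of a polytope times principal value integrals of
powers of $f_\tau$. Each term of our formula has this shape. Other treatments of
the unweighted problem which use a resolution are \cite{gre} and \cite{xu}.

\subsection{Real-variable methods}

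Gilula \cite{gil} proved the upper bound for monomial weights, and the
expansion \eqref{eq:exp}, for nondegenerate phases which are analytic or
convenient. We follow him in three respects: bounding $|Df|$ from below by the
monomials of $P$ (see also Yoshinaga \cite{yos}), using this bound to integrate
by parts, and deriving the expansion from the operators $t\,d/dt+\rho$. His
quantitative proof of the lower bound is replaced here by a compactness
argument. His dyadic decomposition, optimization and summation are replaced by
Lemma~\ref{lem:scale}, which also yields the leading coefficient.

Exponential decay in logarithmic coordinates at interior points of a Newton
polytope, and integration by parts along facet normals, were used for Mellin
transforms by Nilsson and Passare \cite{np}. Our damping factor is a form of
Abel summation, and Lemma~\ref{lem:sign} is the classical argument behind
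Glaeser's inequality for nonnegative functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

In this section we assume (i) and (ii), and $\varphi$ is supported in a
sufficiently small neighborhood of $0$.

\begin{theorem}\label{thm:upper}
The expansion \eqref{eq:exp} exists, and
\begin{equation}\label{eq:upper}
|I(t;\varphi)|\le C(\varphi)\,t^{-1/d(f,g)}(\log t)^{m(f,g)-1}
\qquad(t\ge2).
\end{equation}
Consequently $\beta(f,g)\le-1/d(f,g)$.
\end{theorem}

To describe the coefficient, put
\[
\kappa_\tau=|a_\tau|\operatorname{vol}(\tau^*)>0,\qquad
Z_\tau=\{\theta e^{-y}:\theta\in\{\pm1\}^n,\ y\in W_\tau\},
\]
and give $Z_\tau$ the measure $d\mu_\tau(z)=|z_1\cdots z_n|\,dy$. Complex powers
are principal values. Integrands are understood to vanish where
$T_\tau z\notin Q$.

\begin{theorem}\label{thm:coef}
For each principal face $\tau$ of $P$, the limit
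\begin{equation}\label{eq:C}
C_\tau(\varphi)=\kappa_\tau\Gamma(\lambda_*)\lim_{\eps\to+0}
\int_{Z_\tau}
\frac{g_{\gamma(\tau)}(z)\,\varphi(T_\tau z)}
{(\eps F_\tau(z)-if_\tau(z))^{\lambda_*}}\,d\mu_\tau(z)
\end{equation}
exists, and
\begin{equation}\label{eq:sum}
\lim_{t\to\infty}t^{\lambda_*}(\log t)^{1-m_*}I(t;\varphi)
=\sum_{\tau\ {\rm principal}}C_\tau(\varphi).
\end{equation}
Thus $(\beta(f,g),\eta(f,g))=(-\lambda_*,m_*)$ if and only if this sum is nonzero
for some $\varphi$ supported in each given neighborhood of $0$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\tau_0$ be a principal face of $P$, and let $\mathcal P$ be the set of
principal faces $\tau$ with $J(\tau)=J(\tau_0)$. Suppose that the functions
$g_{\gamma(\tau)}$, $\tau\in\mathcal P$, are all nonnegative or all nonpositive
near $0$. Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] $d(f,g)>1$.
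\item[(b)] $f$ does not change sign near $0$.
\item[(c)] $1/d(f,g)$ is not an odd integer, and no $f_\tau$ with
$\tau\in\mathcal P$ has a zero in $(\R\setminus\{0\})^n$ near $0$.
\end{enumerate}
Then $\beta(f,g)=-1/d(f,g)$ and $\eta(f,g)=m(f,g)$.
\end{theorem}

\begin{remark}
If $\mathcal P=\{\tau_0\}$, this is exactly \cite[Theorem~4.4]{kn}. That case
includes every pair with a single principal face, in particular $g\equiv1$ and
$g=x^p\psi$ with $\psi(0)\ne0$. Nothing is required of principal faces outside
$\mathcal P$. Section~\ref{sec:ex} shows that neither the sign condition nor (c)
can be restricted to $\tau_0$ alone.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of nondegeneracy}\label{sec:parts}

In this section and the next we assume (i) and work on $Q_+$. The results apply
to the other orthants on replacing $f(x)$ by $f(\theta x)$ with
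$\theta\in\{\pm1\}^n$.

\begin{lemma}\label{lem:grad}
If $r$ is small, then on $Q_+$ we have
\[
|D^kf|+|D^kF|\le C_kF\quad(k\in\Z_+^n),\qquad |Df|\ge cF .
\]
\end{lemma}

\begin{proof}
The upper bounds are clear from \eqref{eq:f}. If the lower bound fails for every
$r$, there are points $x_\nu\to0$ in $Q_+$ with $Df(x_\nu)/F(x_\nu)\to0$. Pass to
a subsequence on which $x_\nu^v/F(x_\nu)\to c_v$ for each $v\in S$. Then
$S_0=\{v:c_v>0\}$ is nonempty, and \eqref{eq:f} gives
\begin{equation}\label{eq:crit}
\sum_{v\in S_0}c_vf_v(0)\,v=0 .
\end{equation}
Write $-\log x_\nu=y_\nu+a_\nu$, with $y_\nu\in\operatorname{span}(S_0-S_0)$ and
$a_\nu$ orthogonal to this space. For $v,v'\in S_0$ we have
$e^{-\ip{y_\nu}{v-v'}}\to c_v/c_{v'}$. So $y_\nu$ converges to some $y$, and
$(c_v)_{v\in S_0}$ is proportional to $(z^v)_{v\in S_0}$, where $z=e^{-y}$.

Since $y_\nu$ is bounded, all components of $a_\nu$ tend to $+\infty$. So does
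$\ip{a_\nu}{v'-v}$ for $v\in S_0$ and $v'\in S\setminus S_0$, while
$\ip{a_\nu}{\cdot}$ is constant on $S_0$. For large $\nu$, the minimum set of
$\ip{a_\nu}{\cdot}$ on $P$ is therefore a compact face $\sigma$ with
$\sigma\cap S=S_0$. By \eqref{eq:ftau}, equation \eqref{eq:crit} says that
$Df_\sigma(z)=0$. This contradicts nondegeneracy.
\end{proof}

From now on $r$ is so small that Lemma~\ref{lem:grad} holds in every orthant.

\begin{lemma}\label{lem:parts}
Let $b\in C^\infty(Q_+)$ vanish near the hyperplanes $x_j=r$. Suppose that
$|D^kb|\le B$ for all $k$ of order at most $N$, where $B$ is integrable with
respect to $dx/x$. Then, for $t>0$,
\[
\Big|\int_{Q_+}e^{itf}b\,\frac{dx}{x}\Big|
\le C_N\int_{Q_+}\frac{B}{(1+tF)^N}\,\frac{dx}{x}.
\]
\end{lemma}

\begin{proof}
The operator $L=(1+t^2|Df|^2)^{-1}(1-it\ip{Df}{D})$ fixes $e^{itf}$. By
Lemma~\ref{lem:grad}, its coefficients and all their $D$-derivatives are
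$O((1+tF)^{-1})$, uniformly in $t$. Integrate by parts $N$ times in the
coordinates $\log x$. There are no boundary terms, because at each step the
product being differentiated, extended by zero, is integrable on $\R^n$ together
with its gradient.
\end{proof}

The next lemma is needed only for (b) and (c) of Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:sign}
Let $\tau=\tau(w)$. If $f_\tau$ does not change sign on
$\Omega=\{z\in\R_{>0}^n:T_\tau z\in Q\}$, then $|f_\tau|\ge cF_\tau$ at the
points of $\Omega$ with $T_\tau z\in\frac12Q$.
\end{lemma}

\begin{proof}
Say $f_\tau\ge0$. By \eqref{eq:lim}, the bounds of Lemma~\ref{lem:grad} hold for
$f_\tau$ and $F_\tau$ on $\Omega$. Let $\xi=Df_\tau(z)/|Df_\tau(z)|$. For
$0<h\le\log2$, Taylor's formula in logarithmic coordinates gives
\[
0\le f_\tau(ze^{-h\xi})\le f_\tau(z)-chF_\tau(z)+Ch^2F_\tau(z).
\]
Take $h$ to be a small constant.
\end{proof}

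%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of monomial type weight}\label{sec:mono}

For $w\in\R_{>0}^n$ and a complex-valued $\psi\in C_0^\infty(Q)$, let
\[
K(t;w,\psi)=\int_{Q_+}e^{itf(x)}\psi(x)\,x^w\,\frac{dx}{x}.
\]
We abbreviate $\lambda=\lambda(w)$, $\tau=\tau(w)$ and $m=m(w)$.

\subsection{The change of variables}

\begin{lemma}\label{lem:scale}
Let $t\ge2$, and put $x=t^{-a}e^{-y}$ for $(a,y)\in A_\tau\times V_\tau$. For a
bounded measurable function $H$ on $Q_+$, extended by zero,
\begin{equation}\label{eq:change}
t^\lambda(\log t)^{1-m}\int_{Q_+}H(x)\,x^w\frac{dx}{x}
=\int_{A_\tau}\int_{V_\tau}H(x)\,e^{-\ip{w}{y}}\,dy\,da .
\end{equation}
If $N>\lambda$ and $x\in Q_+$, then
\begin{equation}\label{eq:dom}
(1+tF(x))^{-N}e^{-\ip{w}{y}}\le e^{-c|y|}
\quad\text{and}\quad |a|\le C(1+|y|),
\end{equation}
with constants independent of $t$. In particular,
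\begin{equation}\label{eq:size}
\int_{Q_+}\frac{x^w}{(1+tF)^N}\,\frac{dx}{x}\le Ct^{-\lambda}(\log t)^{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
The map $(a,y)\mapsto-\log x=(\log t)a+y$ is an affine bijection onto $\R^n$
with Jacobian $(\log t)^{m-1}$. Since $\ip{a}{w}=\lambda$, we have
$t^\lambda x^w=e^{-\ip{w}{y}}$. This proves \eqref{eq:change}.

For $\alpha\in\tau$ and $0\le s\le N$, inequality \eqref{eq:mono} gives
\[
(1+tF(x))^{-N}\le(tx^\alpha)^{-s}=e^{\ip{s\alpha}{y}}.
\]
The points $s\alpha$ fill a neighborhood of $w$ in $V_\tau$, because
$w/\lambda\in{\rm ri}\,\tau$ and $0<\lambda<N$. So for $y\ne0$ we may choose
$s\alpha=w-cy/|y|$, which gives the first bound in \eqref{eq:dom}. Next, $x_j<1$
implies $a_j\ge-|y|/\log2$. Together with $\ip{a}{w}=\lambda$ and $w_j>0$, this
gives the second bound. Finally, $e^{-c|y|}$ is integrable over
$\{|a|\le C(1+|y|)\}$, whence \eqref{eq:size}.
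\end{proof}

\subsection{The first coefficient}

\begin{proposition}\label{pro:mono}
The function $t^\lambda(\log t)^{1-m}K(t;w,\psi)$ is bounded for $t\ge2$. As
$t\to\infty$, it converges to
\begin{equation}\label{eq:monolim}
\kappa_\tau\Gamma(\lambda)\lim_{\eps\to+0}\int_{W_\tau}
\frac{z^w\,\psi(T_\tau z)}{(\eps F_\tau(z)-if_\tau(z))^{\lambda}}\,dy,
\qquad z=e^{-y}.
\end{equation}
Moreover, $z^w\psi(T_\tau z)F_\tau(z)^{-\lambda}$ is integrable over $W_\tau$.
\end{proposition}

\begin{proof}
Fix an integer $N>\lambda+1$. For $\eps\ge0$, put
\[
M_\eps(t)=t^\lambda(\log t)^{1-m}
\int_{Q_+}e^{itf-\eps tF}\psi\,x^w\frac{dx}{x}.
\]

\underline{\it Step 1.} ({\it Uniform bounds.})
Lemma~\ref{lem:parts} with $b=\psi x^w$, followed by \eqref{eq:size}, shows that
$M_0$ is bounded. By Lemma~\ref{lem:grad}, the function $1-e^{-\eps tF}$ and
each of its $D$-derivatives are $O(\eps tF)$. Apply Lemma~\ref{lem:parts} to
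$b=(1-e^{-\eps tF})\psi x^w$ with $B=C\eps tFx^w$, and then \eqref{eq:size} with
$N-1$ in place of $N$. This gives
\begin{equation}\label{eq:unif}
|M_0(t)-M_\eps(t)|\le C\eps\qquad(t\ge2).
\end{equation}

\underline{\it Step 2.} ({\it The limit for fixed $\eps>0$.})
Express $M_\eps(t)$ by \eqref{eq:change}. Since
$e^{-\eps tF}\le C_\eps(1+tF)^{-N}$, the bounds \eqref{eq:dom} supply an
integrable majorant independent of $t$. Fix $(a,y)$, put $z=e^{-y}$, and let
$t\to\infty$.

If $a\notin\tau^*$, then either some $a_j<0$, and $x=t^{-a}z$ leaves $Q_+$, or
$\ip{a}{v}<1$ for some $v\in S$, and $tF(x)\to\infty$. In both cases the
integrand tends to $0$. If $a\in{\rm ri}\,\tau^*$, then $x\to T_\tau z$. Here
\eqref{eq:lim} applies when $T_\tau z\in Q$, and otherwise $x\notin Q_+$ for all
$t$. The relative boundary of $\tau^*$ is a null set in $A_\tau$. By dominated
convergence,
\begin{equation}\label{eq:Meps}
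M_\eps(t)\to M_\eps(\infty):=\operatorname{vol}(\tau^*)\int_{V_\tau}
e^{if_\tau(z)-\eps F_\tau(z)}\,\psi(T_\tau z)\,z^w\,dy,
\end{equation}
and this integral converges absolutely. By \eqref{eq:unif}, the limits
$\lim_{t\to\infty}M_0(t)$ and $\lim_{\eps\to+0}M_\eps(\infty)$ exist and are
equal.

\underline{\it Step 3.} ({\it Homogeneity.})
Replacing $z$ by $s^{a_\tau}z$ leaves $T_\tau z$ fixed, because
$a_\tau\perp W_\tau$. It multiplies $f_\tau$ and $F_\tau$ by $s$, and $z^w$ by
$s^\lambda$. In \eqref{eq:Meps} write $y=y'-(\log s)a_\tau$ with $y'\in W_\tau$,
so that $dy=|a_\tau|\,dy'\,ds/s$. Fubini's theorem and the formula
\[
\int_0^\infty e^{-s\zeta}s^{\lambda-1}ds=\Gamma(\lambda)\zeta^{-\lambda}
\qquad(\operatorname{Re}\zeta>0)
\]
give \eqref{eq:monolim}. The same computation for the absolute value of the
integrand gives the last assertion.
\end{proof}

\subsection{The asymptotic expansion}

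The next proposition is used only to ensure that $\beta$ and $\eta$ are defined.
Let $\ell$ be a common denominator of the entries of the vectors in $\mathcal A$.

\begin{proposition}\label{pro:exp}
For $w\in\N^n$, the integral $K(t;w,\psi)$ has an expansion of the form
\eqref{eq:exp}, with exponents in $-\ell^{-1}\N$.
\end{proposition}

\begin{proof}
Call $t^kK(t;w,\psi)$, with $k\in\Z_+$ and $w\in\N^n$, a term of {\it order}
$\rho=\lambda(w)-k\in\ell^{-1}\Z$. Let $\mathcal M_\rho$ be the span of the terms
of order at least $\rho$. Its elements are $O(t^{-\rho}(\log t)^{n-1})$ by
Proposition~\ref{pro:mono}.

For a term of order $\rho$, choose $a\in\tau^*$. The integral of
$\ip{a}{D}(e^{itf}\psi x^w)$ against $dx/x$ vanishes, so
\[
\Big(t\frac{d}{dt}+\rho\Big)t^kK(t;w,\psi)
=it^{k+1}K\big(t;w,(f-\ip{a}{Df})\psi\big)-t^kK\big(t;w,\ip{a}{D\psi}\big).
\]
By \eqref{eq:f}, the right side is a sum of terms in which $(k,w)$ is replaced
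by $(k+\iota,w+v)$. Here either $\iota=1$, $v\in P\cap\Z^n$ and $\ip{a}{v}>1$,
or $\iota=0$, $v=e_j$ and $a_j>0$. In both cases $\ip{b}{v}\ge\iota$ for all
$b\in P^*$, strictly for $b=a$. By \eqref{eq:lambda}, the new order is at least
$\rho$. If it equals $\rho$, the new dual face is
$\{b\in\tau^*:\ip{b}{v}=\iota\}$, which has smaller dimension than $\tau^*$.

Thus $t\,d/dt$ preserves each $\mathcal M_\rho$. Since $\dim\tau^*\le n-1$, the
operator $(t\,d/dt+\rho)^n$ maps $\mathcal M_\rho$ into
$\mathcal M_{\rho+1/\ell}$. With $\rho_j=\lambda(w)+j/\ell$, we obtain for every
$q\in\N$
\[
\prod_{j=0}^{q-1}\Big(t\frac{d}{dt}+\rho_j\Big)^nK(t;w,\psi)
=O\big(t^{-\rho_q}(\log t)^{n-1}\big).
\]
Each factor has the right inverse
$R\mapsto-t^{-\rho_j}\int_t^\infty s^{\rho_j-1}R(s)\,ds$, which preserves this
bound. Up to an error of that size, $K$ therefore solves the homogeneous
equation. Its solutions are the linear combinations of
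$t^{-\rho_j}(\log t)^{k-1}$ with $j<q$ and $1\le k\le n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the theorems in Section~\ref{sec:main}}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:upper} and \ref{thm:coef}}

Apply Lemma~\ref{lem:taylor} to $g$, with $N$ large and in particular larger
than the coordinates of the vertices of $\Gamma_+(g)$. Shrinking $Q$ and
dropping zero terms, write $g=\sum_{p\in S'}x^pg_p$. We claim that
\begin{equation}\label{eq:alt}
p\in\Gamma_+(g)\quad\text{or}\quad\lambda(p+\1)>\lambda_*
\qquad\text{for each }p\in S'.
\end{equation}
The first alternative holds if $g\in\E(U)$ or if all $p_j<N$. In the remaining
case $f$ is convenient and some $p_j=N$. Convenience makes every entry of every
$a\in\mathcal A$ positive, so \eqref{eq:lambda} gives
$\lambda(p+\1)\ge cN>\lambda_*$.

Now split the integral into orthants:
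\begin{equation}\label{eq:split}
I(t;\varphi)=\sum_{\theta\in\{\pm1\}^n}\sum_{p\in S'}\theta^p
\int_{Q_+}e^{itf(\theta x)}(g_p\varphi)(\theta x)\,x^{p+\1}\frac{dx}{x}.
\end{equation}
By \eqref{eq:alt}, each $p\in S'$ has either $\lambda(p+\1)>\lambda_*$, or
$\lambda(p+\1)=\lambda_*$ and $m(p+\1)\le m_*$. So
Propositions~\ref{pro:mono} and~\ref{pro:exp} prove Theorem~\ref{thm:upper}.

Only those $p$ with $\lambda(p+\1)=\lambda_*$ and $m(p+\1)=m_*$ contribute to
the limit \eqref{eq:sum}. They form the disjoint union of the sets
$S'\cap\gamma(\tau)$ over the principal faces $\tau$. For
$a\in{\rm ri}\,\tau^*$, \eqref{eq:alt} shows that $\ip{a}{p+\1}\ge\lambda_*$ on
$S'$, with equality exactly on $S'\cap\gamma(\tau)$. Taking $a$ rational and
computing the $\gamma(\tau)$-part term by term, we find
\begin{equation}\label{eq:ggamma}
g_{\gamma(\tau)}(z)=\sum_{p\in S'\cap\gamma(\tau)}z^pg_p(T_\tau z).
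\end{equation}
Hence the limits \eqref{eq:monolim} of the terms of \eqref{eq:split} with
$p\in S'\cap\gamma(\tau)$ add up to $C_\tau(\varphi)$. This proves
Theorem~\ref{thm:coef}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Shrink $Q$ so that the hypotheses hold on it. Replacing $g$ by $-g$ if
necessary, assume that $g_{\gamma(\tau)}\ge0$ for $\tau\in\mathcal P$. The
functions $f_\tau$ and $g_{\gamma(\tau)}$ are homogeneous under $z\mapsto s^az$
for $a\in{\rm ri}\,\tau^*$. So the hypotheses on them extend from $Q$ to
$\{z:T_\tau z\in Q\}$.

Let $J=J(\tau_0)$. Take a smooth $\chi\ge0$ with $\chi(0)=1$ and arbitrarily
small support in $(-r/2,r/2)$. For $0<\delta\le1$, put
\[
\varphi_\delta(x)=\prod_{j\in J}x_j^2\chi(x_j)\prod_{j\notin J}\chi(x_j/\delta).
\]
By Theorem~\ref{thm:coef}, it suffices to show that
$\sum_\tau C_\tau(\varphi_\delta)\neq0$ for small $\delta$.

\smallskip
\underline{\it Step 1.} ({\it Faces in $\mathcal P$.})
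For $\tau\in\mathcal P$, the measure
\[
d\nu_\tau=g_{\gamma(\tau)}(z)\,\varphi_\delta(T_\tau z)\,d\mu_\tau(z)
\]
is nonnegative and independent of $\delta$. We check that it is not zero. The
face $\gamma(\tau)$ contains a vertex $p$ of $\Gamma_+(g)$. Then $g_p$ is a
nonzero constant, and no other monomial in \eqref{eq:ggamma} divides $z^p$. So
$g_{\gamma(\tau)}$ is not flat, and the density is positive at some point
$\theta e^{-y}$ near $0$. Projecting $y$ orthogonally onto $W_\tau$ moves this
point into $Z_\tau$. The move fixes $T_\tau z$ and multiplies all monomials in
\eqref{eq:ggamma} by the same positive number. Hence $\nu_\tau\ne0$ by
continuity.

In case (a) we have $\lambda_*<1$. Since $\eps F_\tau-if_\tau$ lies in the right
half-plane,
\[
\operatorname{Re}\,(\eps F_\tau-if_\tau)^{-\lambda_*}
\ge\cos(\pi\lambda_*/2)\,|F_\tau-if_\tau|^{-\lambda_*}>0
\qquad(0<\eps\le1).
\]
Thus $\operatorname{Re}C_\tau(\varphi_\delta)>0$.

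In cases (b) and (c), $f_\tau$ does not change sign within any orthant. This
follows from \eqref{eq:lim} in case (b), and from connectedness in case (c). By
Lemma~\ref{lem:sign}, $|f_\tau|\ge cF_\tau$ on the support of $\nu_\tau$. By
Proposition~\ref{pro:mono}, $F_\tau^{-\lambda_*}$ is $\nu_\tau$-integrable. We
may therefore let $\eps\to0$ inside \eqref{eq:C}:
\[
C_\tau(\varphi_\delta)=\kappa_\tau\Gamma(\lambda_*)\int_{Z_\tau}
e^{\frac{i\pi}{2}\lambda_*\operatorname{sgn}f_\tau}\,
|f_\tau|^{-\lambda_*}\,d\nu_\tau .
\]
In case (b), these numbers are positive multiples of one and the same number
$e^{\pm i\pi\lambda_*/2}$. In case (c), their real parts are positive multiples
of $\cos(\pi\lambda_*/2)\ne0$.

In every case $\sum_{\tau\in\mathcal P}C_\tau(\varphi_\delta)$ is nonzero and
independent of $\delta$.

\smallskip
\underline{\it Step 2.} ({\it The other principal faces.})
Let $\tau\notin\mathcal P$. If $J\not\subset J(\tau)$, then
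$\varphi_\delta\circ T_\tau=0$ and $C_\tau(\varphi_\delta)=0$. Otherwise choose
$j\in J(\tau)\setminus J$, and let $p\in S'\cap\gamma(\tau)$. Since
$e_j\in W_\tau$, for small $h>0$ the vector $w'=p+\1-he_j$ has the same
$\lambda$ and $\tau$ as $p+\1$.

The $D$-derivatives of $\varphi_\delta$ are bounded uniformly in $\delta$, and
$|x_j|\le\delta$ on its support. So Lemma~\ref{lem:parts} applies to the
corresponding terms of \eqref{eq:split} with $B=C\delta^hx^{w'}$. By
\eqref{eq:size}, these terms are $O(\delta^ht^{-\lambda_*}(\log t)^{m_*-1})$.
Hence $C_\tau(\varphi_\delta)\to0$ as $\delta\to0$, which completes the proof.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}

The following polynomial pairs satisfy all hypotheses of
\cite[Theorem~4.4]{kn}, but have $\beta(f,g)<-1/d(f,g)$. The phases are
convenient and nondegenerate. The verification uses only the upper bound for
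monomial weights.

The discrepancy arises in the proof of \cite[Proposition~11.9]{kn}, where the
sum over toric charts is replaced by an integral in one chart. That chart
accounts for only one term of \eqref{eq:sum}.

\subsection{Example 1}
Let
\[
f=x_1^6+x_1^2x_2^2\pm x_2^6,\qquad g=x_1^6\mp x_2^6 .
\]
Here $\lambda(w)=\frac16\min\{w_1+2w_2,\,2w_1+w_2\}$. On $\Gamma_+(g)+\1$ it is
minimal exactly at $(7,1)$ and $(1,7)$. Thus $\lambda_*=3/2$ and $m_*=1$. The
principal faces are the two compact edges $\tau_1,\tau_2$ of $P$, and
\[
f_{\tau_1}=x_1^6+x_1^2x_2^2,\quad g_{\gamma(\tau_1)}=x_1^6,\qquad
f_{\tau_2}=x_1^2x_2^2\pm x_2^6,\quad g_{\gamma(\tau_2)}=\mp x_2^6 .
\]
So $\tau_1$ satisfies (iii) and (iv)(c). However, $(D_1-D_2)f=6g$, and the
vector field $D_1-D_2$ has zero divergence. Since
$\lambda(2,1)=\lambda(1,2)=2/3$, both with $m=1$,
\[
I(t;\varphi)=\frac{i}{6t}\int_{\R^2}e^{itf}
(x_1\partial_1\varphi-x_2\partial_2\varphi)\,dx=O(t^{-5/3}).
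\]
Therefore $\beta(f,g)\le-5/3<-3/2$.

With the upper signs, (b) and (c) of Theorem~\ref{thm:sharp} hold, and only the
common sign condition fails. With the lower signs $g\ge0$, and (c) fails only on
$\tau_2$. So both changes to the original statement are needed.

\subsection{Example 2}
Cancellation also occurs when $d(f,g)>1$. Let
\[
f=x_1^{10}+x_1^6x_2^2+x_1^2x_2^6+x_2^{10},\qquad g=x_1^2-x_2^2 .
\]
Then $d(f,g)=2$ and $m(f,g)=2$. The principal faces are the vertices $(6,2)$ and
$(2,6)$, and the associated parts of $g$ are $x_1^2$ and $-x_2^2$. Each face
satisfies (iii) and all three alternatives in (iv).

Write $\varphi=\varphi(0)\varphi_0+x_1\psi_1+x_2\psi_2$, where
$\varphi_0,\psi_1,\psi_2\in C_0^\infty(Q)$, $\varphi_0(0)=1$, and $\varphi_0$ is
symmetric in $x_1,x_2$. Interchanging the variables shows that
$I(t;\varphi_0)=0$. The remaining terms have
$w\in\{(4,1),(3,2),(2,3),(1,4)\}$, for which $\lambda(w)\ge3/5$. Hence
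$\beta(f,g)\le-3/5<-1/2$.

\begin{remark}
We have not treated the application to the exchange of phase and weight in
\cite[Theorem~4.7]{kn}, which needs a separate correction. For $n=1$ and
$f=g=x^2$ it predicts $\beta(xf,g)\beta(xg,f)=1$. One integration by parts gives
$\beta(x^3,x^2)=-4/3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
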